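\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vnu}{\vec{\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sys}{sys}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Short geodesics and the CMC foliation conjecture]{Short geodesics and the CMC foliation conjecture in almost Fuchsian manifolds}
\author{Claude}
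\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture attributed to Thurston predicts that an almost Fuchsian manifold is foliated by closed surfaces of constant mean curvature (CMC). We prove it for every almost Fuchsian manifold with a sufficiently short pants decomposition, and more generally whenever the minimal surface has small curvature on its thick part. In the thin part the principal curvatures need only lie in $(-1,1)$. The constants do not depend on the genus. We also show that the conjecture is critical in this range: as the principal curvatures approach $\pm1$, the foliation can degenerate at the mean curvature $1.304\ldots$. The general conjecture is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivating Questions}

Let $\Gamma$ be a Kleinian group isomorphic to the fundamental group of a closed oriented surface of genus at least two. When its limit set is a Jordan curve, $M=\HH/\Gamma$ is called \emph{quasi-Fuchsian}. Such a manifold contains a closed incompressible minimal surface $\Sigma$ (\cite{SY79,SU82}), and it is \emph{almost Fuchsian} if $\Sigma$ can be chosen with principal curvatures in $(-1,1)$. Uhlenbeck (\cite{Uhl83}) showed that $\Sigma$ is then unique and that its equidistant surfaces foliate $M$. Unless $M$ is Fuchsian, this is not a foliation by CMC surfaces.

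We take the mean curvature to be the sum of the principal curvatures. We call $M$ \emph{monotonically foliated} if there is a diffeomorphism $\Sigma\times(-2,2)\to M$ which takes each $\Sigma\times\{H\}$ to a surface of constant mean curvature $H$.

\begin{Conj}[Thurston]\label{conj}
Every almost Fuchsian manifold is monotonically foliated.
\end{Conj}

The ends of a quasi-Fuchsian manifold always carry CMC foliations (\cite{MP11,Qui20}), but a global one need not exist (\cite{HW13}). An approach to the conjecture by volume preserving mean curvature flow was proposed in \cite{Wan08}; the later literature treats the problem as open. Choudhury, Mazzoli and Seppi (\cite{CMS23}) proved it in a neighborhood of the Fuchsian locus. Huang, Lin and Zhang (\cite{HLZ23}) used the modified mean curvature flow to prove it when the second fundamental form of $\Sigma$ has $C^1$ norm below a universal constant, which is at most $7\times10^{-6}$. That flow has since been studied in Fuchsian manifolds in \cite{LL26}.

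In both global theorems $\Sigma$ is nearly totally geodesic, so the bound $1$ in the conjecture plays no role. We prove the conjecture for a class of manifolds in which this bound is approached and is used in full.

\begin{theorem}\label{thm-foliation}
There is a universal constant $\eps>0$ with the following property. Let $M$ be an almost Fuchsian manifold whose minimal surface $\Sigma$ has principal curvatures $\pm\lambda$, $0\le\lambda<1$. Assume that
\begin{equation}\label{hyp}
\lambda\le\eps\ \text{ at every point where the injectivity radius of $\Sigma$ is at least $\eps$.}
\end{equation}
Then $M$ is monotonically foliated, and every closed embedded CMC surface isotopic to $\Sigma$ is a leaf.
\end{theorem}

Condition \eqref{hyp} can hold for topological reasons. This gives cases of the conjecture with no additional assumption on curvature.

\begin{cor}\label{cor-pants}
There is a universal constant $\eps'>0$ such that Conjecture \ref{conj} holds for every almost Fuchsian manifold with a pants decomposition whose geodesic representatives in $M$ all have length at most $\eps'$.
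\end{cor}

The induced metric on $\Sigma$ has curvature at most $-1$, so it is bounded above by the hyperbolic metric in its conformal class. Hence, if a hyperbolic surface has a pants decomposition with lengths at most $\eps'$, the conjecture holds for \emph{all} almost Fuchsian manifolds whose minimal surface is conformal to it. In this family $\max\lambda$ takes every value in $[0,1)$.

\begin{cor}\label{cor-small}
There is a universal constant $\eps''>0$ such that Conjecture \ref{conj} holds whenever one of the following is at most $\eps''$: the supremum of $|A_\Sigma|$, the integral $\int_\Sigma|A_\Sigma|^2$, or the volume of the convex core.
\end{cor}

The first case recovers the foliation theorems of \cite{CMS23,HLZ23}.

\begin{remark}
We do not prove Conjecture \ref{conj} when $\lambda$ is large in the thick part of $\Sigma$. Our constants come from compactness arguments and are not explicit.
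\end{remark}

\subsection{The setting}

Let $S$ be an immersed surface with unit normal $\vnu$, shape operator $A=\overline\nabla\vnu$ and constant mean curvature $2h$. By symmetry we may take $0\le h<1$. We write the principal curvatures as $h\pm\mu$ with $\mu\ge0$, and put
\[
\omega=\sqrt{1-h^2},\qquad \lambda=\mu/\omega .
\]
The Gauss curvature of $S$ is $-\omega^2(1+\lambda^2)$, and its Jacobi operator is
\[
\J=\Delta+|A|^2-2=\Delta-2\omega^2(1-\lambda^2).
\]
A normal variation $f\vnu$ changes the mean curvature by $-\J f$. A closed surface is \emph{stable} if the first eigenvalue of $-\J$ is nonnegative, and \emph{strictly stable} if it is positive.

The minimal surface of an almost Fuchsian manifold is strictly stable. By the implicit function theorem it belongs to a maximal smooth family of strictly stable immersions
\[
S_h,\qquad 0\le h<h_*\le1,\qquad S_0=\Sigma,
\]
of mean curvature $2h$. We do not assume that these are embedded. We parametrize the family so that its velocity is $f_h\vnu$. The \emph{lapse} $f_h$ then solves $\J f_h=-2$.

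\subsection{Main Result}

Let $\sys(M)$ be the length of the shortest closed geodesic of $M$. Theorem \ref{thm-foliation} follows from the next statement, in which $h_1\in(0.8,1)$ is the universal constant defined in \eqref{h1}.

\begin{theorem}\label{thm-main}
There are universal constants $\eps,C>0$ such that every almost Fuchsian manifold satisfying \eqref{hyp} has the following properties:
\begin{enumerate}
\item the family $S_h$ exists for all $h\in[0,1)$, that is, $h_*=1$;
\item $f_h\le C\big(1+1/\sys(M)\big)$ for $0\le h<h_1$.
\end{enumerate}
\end{theorem}

The lapse has no universal bound. Let $\mathbf K(k)$ and $\mathbf E(k)$ be the complete elliptic integrals, and let $k_0$ be the root of $\mathbf K=2\mathbf E$. This is the modulus of Euler's figure-eight elastica. Put
\[
h_0=2k_0^2-1=0.652\ldots .
\]

\begin{theorem}\label{thm-critical}
In every genus there is a sequence of almost Fuchsian manifolds $M_n$ satisfying \eqref{hyp} such that, for each $h\in(0,h_0)$:
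\begin{enumerate}
\item there are points on the leaves $S_h\subset M_n$ at which the principal curvatures tend to $-1$ and $1+2h$;
\item $\liminf_n\max f_h\ge c/(h_0-h)$, where $c>0$ is universal.
\end{enumerate}
\end{theorem}

So Conjecture \ref{conj} cannot be proved by showing that the leaves have principal curvatures in $(-1,1)$, or that they satisfy $|A|^2<2$, or that they are uniformly strictly stable.

The proof of Theorem \ref{thm-main} is by continuation in $h$. A third variation formula shows that the family cannot stop at any $h\ge h_1$. For smaller $h$, each leaf is nearly umbilic outside some collars, and each collar is very close to a surface invariant under a screw motion. Two quantities attached to a collar do not depend on $h$. One is the complex length $L$ of its core, and the bound $\lambda<1$ gives $\Re L^2\ge0$. The other, up to a bounded error, is a conformal modulus measured on the sphere at infinity. The key step is an inequality, valid when $\Re L^2\ge0$, which bounds the stability margin of an invariant surface from below by this modulus (Lemma \ref{lem-W}).

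\begin{remark}
The invariant surfaces are classical (\cite{Mor82,dCD83}). The stability threshold $2.17966\ldots$ of minimal helicoids, which is the zero of our function $b$, is due to Wang (\cite{Wan15}). Helicoids were used to relate complex lengths to minimal surfaces in \cite{HW19}. Limits of almost Fuchsian manifolds under pinching were studied in \cite{HL21}. The Cauchy--Kovalevskaya argument in the proof of Corollary \ref{cor-pants} is taken from \cite{NSS25}.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec-prelim} collects preliminaries and reduces the problem to $h<h_1$. Section \ref{sec-model} contains explicit computations on the invariant surfaces. In Section \ref{sec-collar} we compare the leaves with them. The main results are proved in Section \ref{sec-proofs}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Almost Fuchsian manifolds}

A tilde denotes a universal cover. We use the following facts.

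\begin{enumerate}
\item[(A1)] The normal exponential map $\Sigma\times\R\to M$ is a diffeomorphism (\cite{Uhl83}).
\item[(A2)] The map which sends $y\in\wt\Sigma$ to the forward endpoint of its normal geodesic is a diffeomorphism onto a component of the domain of discontinuity (\cite{Eps84}).
\item[(A3)] A closed immersed surface of mean curvature $2h$, $0\le h<1$, lies within distance $\tanh^{-1}h$ of the convex core. Indeed, at a farthest point, at distance $r>0$, it is tangent from the inside to an equidistant surface of a support plane, so $h\ge\tanh r$.
\item[(A4)] Let $Q\ne0$ be a holomorphic quadratic differential on a closed Riemann surface of genus at least two. There is a continuous family of almost Fuchsian manifolds, $0\le t<t_0$, whose minimal surfaces have this conformal structure and second fundamental form $\Re(tQ)$, and $\max\lambda\to1$ as $t\to t_0$. The induced metric depends only on $|tQ|$ (\cite[\S4]{Uhl83}).
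\end{enumerate}

\subsection{Stable CMC surfaces}

\begin{lem}\label{lem-curv}
There is a universal constant $\Lambda\ge1$ such that $\lambda\le\Lambda$ on every closed stable surface of mean curvature $2h\in[0,2)$ in a hyperbolic three-manifold. Each covariant derivative of $A$ is also universally bounded.
\end{lem}

\begin{proof}
Let $g$ be the induced metric. The metric $\omega^2g$ and the operator $(A-h)/\omega$ satisfy the Gauss--Codazzi equations of a minimal surface in $\HH$; this is Lawson's correspondence (\cite{Law70}). They define a complete minimal immersion of $\wt S$, with principal curvatures $\pm\lambda$ and Jacobi operator $\omega^{-2}\J$. It is stable, because the positive first eigenfunction lifts to $\wt S$. By Schoen's estimate (\cite{Sch83}), complete two-sided stable minimal immersions in $\HH$ have universally bounded second fundamental form. Elliptic regularity bounds the derivatives.
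\end{proof}

We define $h_1$ by
\begin{equation}\label{h1}
2h_1=3\Lambda\sqrt{1-h_1^2}.
\end{equation}

\begin{lem}\label{lem-fold}
Let $S$ be a closed surface of mean curvature $2h\in(0,2)$ which is stable but not strictly stable. If $S$ is a smooth limit of surfaces of constant mean curvature $2h_j<2h$, then $h<h_1$.
\end{lem}

\begin{proof}
The kernel of $\J$ is spanned by a function $\phi>0$. The normal graph of a small function $u\in C^{2,\alpha}(S)$ has mean curvature $2h-\J u+\frac12\mathcal Q(u)+O(\|u\|^3)$, with $\mathcal Q$ quadratic.

Write the approximating surfaces as graphs of $u_j=s_j\phi+u_j^\perp$, with $u_j^\perp$ orthogonal to $\phi$. Pairing the equation with $\phi$ gives $h_j-h=O(\|u_j\|^2)$, and then $u_j^\perp=O(\|u_j\|^2)$. Hence $s_j\neq0$ and
\[
2(h_j-h)\int\phi=\tfrac12s_j^2\int\phi\,\mathcal Q(\phi)+O(s_j^3).
\]
Therefore $\int\phi\,\mathcal Q(\phi)\le0$.

To compute $\mathcal Q(\phi)$, move $S$ with the fixed normal speed $\phi$. At time $s$ this gives the graph of $s\phi+O(s^3)$. Along the motion $g'=2\phi A$ and $A'=-\Hess\phi+\phi(1-A^2)$. By the Codazzi equation, at $s=0$,
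\begin{align*}
\Delta'\phi&=-2\phi\langle A,\Hess\phi\rangle-2A(\nabla\phi,\nabla\phi)+2h|\nabla\phi|^2,\\
(|A|^2)'&=-2\langle A,\Hess\phi\rangle+2\phi(2h-\tr A^3).
\end{align*}
Now $\mathcal Q(\phi)=-\Delta'\phi-\phi(|A|^2)'$ and $\tr A^3=2h^3+6h\mu^2$. Put $A^\circ=A-h$. Integration by parts gives
\[
\int\phi\,\mathcal Q(\phi)=\int\Big(-6\phi A^\circ(\nabla\phi,\nabla\phi)-8h\phi|\nabla\phi|^2+4h(3\mu^2-\omega^2)\phi^3\Big).
\]
From $\int\phi^2\J\phi=0$ we get $\int\mu^2\phi^3=\int(\phi|\nabla\phi|^2+\omega^2\phi^3)$. So
\[
\int\phi\,\mathcal Q(\phi)=\int\Big(-6\phi A^\circ(\nabla\phi,\nabla\phi)+4h\phi|\nabla\phi|^2+8h\omega^2\phi^3\Big).
\]
This is positive if $2h\ge3\max\mu$. Since $\mu\le\Lambda\omega$, we conclude that $h<h_1$.
\end{proof}

\subsection{Continuation of the family}

Strict stability gives $f_h>0$. Evaluating $\J f_h=-2$ at a minimum point of $f_h$, we obtain
\begin{equation}\label{lapse-low}
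f_h\ge\frac1{1-h^2}.
\end{equation}
So the family is a local diffeomorphism $\Sigma\times[0,h_*)\to M$, and the hyperbolic metric pulls back to $f_h^2dh^2+g_h$.

\begin{pro}\label{pro-cont}
If the first eigenvalue of $-\J$ on $S_h$ is bounded away from zero for $0\le h<\min\{h_*,h_1\}$, then $h_*=1$.
\end{pro}

\begin{proof}
Suppose $h_*<1$. The surfaces $S_h$ stay in a compact set by (A3). They have bounded second fundamental form by Lemma \ref{lem-curv}, and bounded area by the Gauss--Bonnet formula. So along some sequence $h_j\uparrow h_*$ they converge smoothly, after reparametrization, to a stable immersion of mean curvature $2h_*$.

If the limit were strictly stable, the implicit function theorem and local uniqueness would extend the family beyond $h_*$. So it is not, and Lemma \ref{lem-fold} gives $h_*<h_1$. But then the hypothesis makes the limit strictly stable, a contradiction.
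\end{proof}

From now on $c$ and $C$ denote positive universal constants, which may change from line to line.

\section{Estimates on the model collar}\label{sec-model}

In this section $0\le h\le h_1$ and $0\le m\le\sqrt{(1+h_1)/(1-h_1)}$.

\subsection{The model metric}

Put
\[
a=m^2-1,\qquad v(\sigma)=1+(1+m^2)\sinh^2\sigma,\qquad p=m^2/v .
\]
The \emph{model collar} is $\R^2$ with the metric $d\sigma^2+v\,ds^2$ and the function $\lambda=m/v$. Its curvature is $-1-\lambda^2$, and
\begin{equation}\label{v-ode}
v_\sigma^2=4(v-1)(v+m^2),\qquad v_{\sigma\sigma}=4v+2a .
\end{equation}
On functions of $\sigma$ its Jacobi operator is
\[
\J_m=\partial_\sigma^2+\frac{v_\sigma}{2v}\,\partial_\sigma-2\Big(1-\frac{m^2}{v^2}\Big).
\]
The conformal coordinate $t=\int_0^\sigma v^{-1/2}$ ranges over an interval $(-T,T)$, with $c\le T\le C$. A dot denotes $\partial_t$. With $w=\dot v/(2v)$ we have
\begin{equation}\label{t-ids}
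\dot p=-2wp,\quad \dot w=v+p,\quad w^2=v-p+a,\quad v\J_m=\partial_t^2-2(v-p).
\end{equation}

The stability of the model is governed by
\[
b=b(m)=\int_{-T}^T(2p-a)\,dt .
\]
By \eqref{t-ids}, $v=\operatorname{cn}^{-2}(\sqrt{1+m^2}\,t,k)$ with $k^2=m^2/(1+m^2)$. It follows that
\begin{equation}\label{b-ell}
b=2\sqrt{1+m^2}\,\big(2\mathbf E(k)-\mathbf K(k)\big).
\end{equation}

\subsection{The lapse of the model}

\begin{lem}\label{lem-Phi}
If $b>0$, there is a smooth function $\Phi\ge\frac12$ on $[1,\infty)$ such that $\J_m\Phi(v)=-2$, $\Phi(1)\ge c/b$, and
\begin{equation}\label{Phi-est}
|\Phi-1|+v|\Phi'|+v^2|\Phi''|\le\frac C{bv}.
\end{equation}
\end{lem}

\begin{proof}
Let $B(t)=\int_0^t(2p-a)\,dt$ and $\eta=wB+\dot B$. Differentiating with \eqref{t-ids} gives
\[
\J_mw=0,\qquad \J_m\eta=0,\qquad \J_m(1-tw)=-4 .
\]
Set $\Phi=\frac12(1-tw)+(T/b)\eta$. This is an even real analytic function of $\sigma$, hence a smooth function of $v$. We have $\J_m\Phi=-2$, and $\Phi(1)=\frac12+T(1+m^2)/b$.

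For $t>0$ put $\eta_0=\eta-\frac b2w=\dot B-w\int_t^T\dot B$. Then
\[
\Phi=\tfrac12+\tfrac12(T-t)w+(T/b)\,\eta_0 .
\]
The Wronskian $\dot w\eta_0-w\dot\eta_0$ is constant, and it equals $(1+m^2)^2$ at $t=0$. Also $\eta_0/w\to0$ as $t\to T$. Hence
\[
\eta_0=(1+m^2)^2\,w\int_t^Tw^{-2}\,dt>0,
\]
and $\Phi\ge\frac12$.

For large $v$ we have $dt=dv/(2vw)$, and $w/\sqrt v$ is an analytic function of $1/v$ with value $1$ at $1/v=0$. So $(T-t)w-1$ and $\eta_0$ are analytic functions of $1/v$ which vanish there. Since $b\le C$, this gives \eqref{Phi-est}.
\end{proof}

\subsection{The modulus of the model}

Given real numbers $\kappa,\tau$ with $\kappa^2+\tau^2\le1$, define
\begin{equation}\label{def-W}
\zeta=\frac{\kappa-h+i\tau}{1-h},\qquad m=\frac{|\kappa-h+i\tau|}{\omega},\qquad W=\int_{-T}^T\Re\frac{v+\zeta}{v-\zeta}\,dt .
\end{equation}
Note that $\Re\zeta\le1$ and $m\le|\zeta|$. The number $W$ is defined whenever $\zeta\ne1$.

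\begin{lem}\label{lem-W}
There is a universal $c_0\in(0,\frac1{10})$ such that:
\begin{enumerate}
\item if $|\zeta-1|\le5c_0$, then $b\ge c$;
\item if $\zeta\neq1$, and either $h=0$ or $|\zeta-1|\le5c_0$, then $W\ge c$;
\item if $W>0$, then $b\ge c\min\{W,1\}$;
\item if $(\kappa,\tau)=(-1,0)$, then $W=b/(1+m^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The integrand defining $b$ is positive for $m\le1$. So $b\ge c$ for $m\le1+c_1$, for some universal $c_1>0$. This gives (1).

If $h=0$ then $|\zeta|\le1$, so the integrand of $W$ is at least $(v-1)/(v+1)$. For general $h$ the integrand equals $-1+2v\Re(v-\zeta)^{-1}$, which is at least $-1$. Since $\int v(v-1)^{-1}dt=\infty$, Fatou's lemma shows that $W\to\infty$ as $\zeta\to1$, uniformly in $h$. This gives (2).

Now let $m>1$. We keep $m$ fixed and treat $\xi=-\zeta$ as a complex variable. Put
\[
\psi=\frac{v-\xi}{v+\xi},\qquad \mathcal W(\xi)=\int_{-T}^T\psi\,dt,\qquad Z=\xi-\frac{m^2}\xi-a,\qquad E=\xi+\frac{m^2}\xi .
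\]
Then $\dot\psi=w(1-\psi^2)$ and $\xi\partial_\xi\psi=-\frac12(1-\psi^2)$. Together with \eqref{t-ids}, these give the identity
\[
2Z\,\xi\partial_\xi\psi+E\psi=\partial_t\big(w(\psi-1)\big)+2p-a-Z .
\]
Since $w(\psi-1)\to0$ as $t\to\pm T$, integration yields, for $\Re\xi>0$,
\begin{equation}\label{W-ode}
2Z\,\xi\partial_\xi\mathcal W+E\,\mathcal W=b-2TZ .
\end{equation}

For the value of $\xi$ given by \eqref{def-W}, a direct computation gives
\[
\Re Z=\frac{1-\kappa^2-\tau^2}{\omega^2}\ge0 .
\]
Thus $\Re\xi\,(1-m^2/|\xi|^2)=a+\Re Z>0$. As $|\xi|\ge m$, the point $\xi$ lies in the region $\{|\xi|>m,\ \Re\xi>0\}$. The map $\xi\mapsto\xi-m^2/\xi$ takes this region biholomorphically onto the right half-plane.

For $0\le r\le1$, let $\xi_r$ be the point of the region with $\xi_r-m^2/\xi_r=a+rZ$, and let $E_r=\xi_r+m^2/\xi_r$. Then $d\xi_r/dr=Z\xi_r/E_r$. So \eqref{W-ode} expresses the derivative of $\sqrt r\,\mathcal W(\xi_r)$, and integrating it gives
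\begin{equation}\label{W-formula}
\mathcal W(\xi)=\int_0^1\frac{b-2TrZ}{2\sqrt r\,E_r}\,dr .
\end{equation}

Write $\xi_r=me^{x+iy}$ with $x>0$ and $|y|<\pi/2$. Then
\[
a+rZ=2m\sinh(x+iy),\qquad E_r=2m\cosh(x+iy).
\]
Hence $\Re E_r\ge a+r\Re Z\ge a$, and $\Im E_r\cdot\Im Z\ge0$. Therefore
\[
0<\Re\frac1{E_r}\le\frac1a,\qquad \Re\frac Z{E_r}\ge0 .
\]
Taking real parts in \eqref{W-formula}, we find $W\le\max\{b,0\}/a$. This proves (3) for $m\ge1+c_1$, and for smaller $m$ we already have $b\ge c$.

In case (4) with $h>0$ we have $m>1$, $\xi=m^2$ and $Z=0$, so the claim follows from \eqref{W-ode}. The case $h=0$ follows by continuity.
\end{proof}

\section{Collar estimates}\label{sec-collar}

Throughout this section $M$ satisfies \eqref{hyp} and $0\le h<\min\{h_*,h_1\}$. We first choose a small universal constant $\delta$, and then take $\eps$ small depending on $\delta$. The constants $c$ and $C$, and those implied by $O(\cdot)$, depend on neither. We write $o(1)$ for a quantity which tends to zero as $\eps\to0$ with $\delta$ fixed, uniformly in $M$ and $h$.

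By Lemma \ref{lem-curv}, the curvature of $S_h$ is pinched between two negative universal constants. For a deck transformation $\gamma$ representing a simple closed curve, let $D_\gamma(x)$ be the distance from $x$ to $\gamma x$ in $\wt S_h$. This function is smooth and convex. By standard comparison, where $D_\gamma\le1$ the geodesic segments from $x$ to $\gamma x$ and to $\gamma^{-1}x$ make an angle $\pi-O(D_\gamma)$. In particular $|\nabla D_\gamma|\le CD_\gamma$ there.

\subsection{The thick part}

Consider the simple closed geodesics $\gamma$ of $\Sigma$ of length less than $2\eps$. For small $\delta$, the sets $\{D_\gamma\le\delta\}$ project to disjoint embedded annuli in $\Sigma$. Let $\Sigma'$ be the closure of their complement.

A point with injectivity radius less than $\eps$ has $D_\gamma<2\eps$ for one of these $\gamma$. So it is at distance at least $c\log(\delta/2\eps)$ from $\Sigma'$. By \eqref{hyp}, as $\eps\to0$ the surface $\wt\Sigma$, based at any point within distance $2$ of $\Sigma'$, converges smoothly to a totally geodesic plane.

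\begin{lem}\label{lem-thick}
Let $y\in\Sigma$ be within distance $2$ of $\Sigma'$. Lift the normal geodesic from $y$ to $\Sigma\times[0,h]$. It reaches $S_h$ for the first time at a time $r_h(y)$, and does so transversally. The function $r_h(y)$ is smooth in $(y,h)$, and $r_h-\tanh^{-1}h=o(1)$ in every $C^k$ norm on $\Sigma$.
\end{lem}

\begin{proof}
We work in the universal covers. Take any sequence with $\eps\to0$, along which $h$ converges and $\wt\Sigma$, based at $y$, converges to a plane $P$.

By (A2), each compact subset of the open disk at infinity on the positive side of $P$ eventually misses the limit set. So the convex hull of the limit set lies on the negative side of planes converging to $P$. By (A3), the signed distance from these planes is at most $\tanh^{-1}h$ on the image of $\wt\Sigma\times[0,h]$.

The lifted geodesic cannot return to $\wt\Sigma\times\{0\}$, by (A1). So it reaches $\wt S_h$ by the time $\tanh^{-1}h+o(1)$. By \eqref{lapse-low}, it cannot do so before the time $\tanh^{-1}h$.

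By Lemma \ref{lem-curv}, a subsequence of the surfaces $\wt S_h$, based at the point of first contact, converges smoothly. The limit lies below the equidistant surface of $P$ with the same mean curvature, and touches it. The two normals agree at the point of contact, because the geodesic leaves $\wt\Sigma\times[0,h]$ there. By the strong maximum principle the two surfaces coincide. This gives transversality and the estimate. Smoothness follows from the implicit function theorem.
\end{proof}

Let $\pi_h:\Sigma'\to S_h$ send $y$ to the point of first contact. This map is injective by (A1), so the $\pi_h$ form an isotopy of embeddings starting at the inclusion. By isotopy extension, the rest of $S_h$ is a disjoint union of annuli, one for each short geodesic $\gamma$. On $\pi_h(\Sigma')$ we have $\lambda=o(1)$.

For the rest of the section we fix $\gamma$. We write $\A=\A(h)\subset\wt S_h$ for the $\gamma$-invariant strip which covers the corresponding annulus. On $\partial\A$ the function $D=D_\gamma$ is comparable to $\delta$. By convexity $D\le C\delta$ on $\A$, and hence on its unit neighborhood.

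\subsection{The Killing field}

As an isometry of $\HH$, $\gamma$ is loxodromic. Write $\gamma=\exp X$, where $X$ is the Killing field whose complex length $L$ has $-\pi<\Im L\le\pi$. Neither $X$ nor $L$ depends on $h$.

Define the rotation vector $\Omega$ of $X$ by $\overline\nabla_YX=\Omega\times Y$. The complex bilinear square of $X+i\Omega$ is constant on $\HH$, and evaluating it on the axis gives
\begin{equation}\label{killing}
(X+i\Omega)\cdot(X+i\Omega)=L^2 .
\end{equation}
Let $\rho=|X|$, regarded as a function on $\wt S_h$. We write $O(\rho^\infty)$ for a quantity bounded by $C_k\rho^k$ for every $k$, with $C_k$ universal.

\begin{lem}\label{lem-killing}
Let $x$ be in the unit neighborhood of $\A$. Then $cD\le\rho\le CD$ and $|\Omega|\le C\rho$ at $x$. On a ball of universal radius about $x$, the surface $\wt S_h$ is within $O(\rho(x)^\infty)$ of an $X$-invariant surface, in every $C^k$ norm.
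\end{lem}

\begin{proof}
By the angle estimate above and the bound on $A$, the isometry $\gamma$ moves an adapted orthonormal frame at $x$ by $O(D)$. So $\gamma$ has a logarithm whose value and derivative at $x$ are $O(D)$. By \eqref{killing} its complex length is $O(\delta)$, so this logarithm is $X$. Conversely, $\rho(x)$ is at least the distance from $x$ to $\gamma x$ in $\HH$, which is at least $D/2$.

The field $X/\rho(x)$ has bounded derivatives near $x$, and it makes an angle $O(D)$ with the surface at $x$. So there are coordinates with universal bounds in which $X=\rho(x)\,\partial_1$ and the sheet of $\wt S_h$ through $x$ is a graph $x_3=u(x_1,x_2)$, with all derivatives of $u$ bounded. Since $\gamma$ preserves this sheet, $u$ is periodic in $x_1$ with period $\rho(x)$. By Rolle's theorem,
\[
|\partial_1u|\le\rho(x)^k\sup|\partial_1^{k+1}u|\quad\text{for every }k,
\]
and the same holds for each derivative of $u$. The required invariant surface is $x_3=u(0,x_2)$.
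\end{proof}

Applying the lemma on the closed geodesic of $\Sigma$ gives $L=O(\eps)$. Lemma \ref{lem-thick} then describes the geometry near $\partial\A$. As $\eps\to0$, the surface $\wt\Sigma$ tends to a plane, $\wt S_h$ tends to an equidistant surface, $X$ tends to a parabolic field preserving both, and $\partial\A$ tends to an orbit of that field. In particular, along $\partial\A$,
\begin{equation}\label{bdry}
\lambda=o(1),\qquad c\delta\le\rho\le C\delta,\qquad \rho\text{ increases in the outward direction.}
\end{equation}

Let $e_1$ be the unit vector along the tangential part of $X$, and let $e_2=\vnu\times e_1$. Put
\[
\kappa=\langle Ae_1,e_1\rangle,\qquad \tau=\langle Ae_1,e_2\rangle,\qquad q=\rho^2(\kappa-h+i\tau),
\]
so that $\lambda=|q|/(\omega\rho^2)$. A prime denotes the derivative $\omega^{-1}e_2$.

On an exactly invariant CMC surface, the Codazzi equations say that $q$ is constant, and the Gauss equation says that $\rho''=(1+\lambda^2)\rho$. Differentiating $\langle X,\vnu\rangle=0$ and $\rho=|X|$ gives $\Omega=-\rho\tau e_1+\rho\kappa e_2-\omega\rho'\vnu$. By Lemma \ref{lem-killing} and \eqref{killing}, on $\A$ we therefore have
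\begin{gather}
e_1\rho=O(\rho^\infty),\qquad \nabla q=O(\rho^\infty),\label{id1}\\
\rho''=(1+\lambda^2)\rho+O(\rho^\infty),\qquad \omega^{-2}\Delta\rho=\rho''+\rho'^2/\rho+O(\rho^\infty),\label{id2}\\
L^2=\rho^2\big((1-i\tau)^2-\kappa^2\big)-\omega^2\rho'^2+O(\rho^\infty).\label{id3}
\end{gather}

\subsection{The complex length}

The next inequality is where the bound $\lambda<1$ enters sharply. It must hold without an error term, because $\min\rho$ can be far smaller on $S_h$ than on $\Sigma$.

\begin{lem}\label{lem-L}
$\Re L^2\ge0$.
\end{lem}

\begin{proof}
Let $\ell_0<2\eps$ be the length of the closed geodesic on $\Sigma$. In this proof $e_1$ is its unit tangent, and $\kappa,\tau$ are defined from $e_1$ as above. Then $\kappa^2+\tau^2=\lambda^2<1$.

The frame $(e_1,e_2,\vnu)$ defines a path $\Psi$ in $\mathrm{SL}(2,\C)$, with $\Psi(0)=1$ and $\Psi'=\Psi N$. Here $N=N(\kappa,\tau)$ is the Killing field with value $e_1$ and rotation vector $-\tau e_1+\kappa e_2$. It is affine in $(\kappa,\tau)$, and its squared complex length is $(1-i\tau)^2-\kappa^2$.

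Let bars denote mean values along the geodesic, and let $\vartheta^2$ be the mean of $(\kappa-\bar\kappa)^2+(\tau-\bar\tau)^2$. Then $Y=N-\bar N$ has integral zero, and $\|Y\|_{L^1}\le C\ell_0\vartheta$.

Expand $\Psi(\ell_0)$ in powers of $Y$ about $e^{\ell_0\bar N}$. The linear term has trace $\tr(e^{\ell_0\bar N}\int Y)=0$. The quadratic term has trace
\[
\tfrac12\tr\Big(\int Y\Big)^2+O(\ell_0\|Y\|_{L^1}^2)=O(\ell_0^3\vartheta^2).
\]
The remainder is $O(\|Y\|_{L^1}^3)=O(\ell_0^3\vartheta^2)$. Now $\tr\Psi(\ell_0)=2\cosh(L/2)$ is a holomorphic function of $L^2$ with nonzero derivative at $0$. Hence
\[
L^2=\ell_0^2\big((1-i\bar\tau)^2-\bar\kappa^2\big)+O(\ell_0^3\vartheta^2).
\]
Since $\bar\kappa^2+\bar\tau^2+\vartheta^2<1$, we get $\Re L^2\ge\ell_0^2\vartheta^2(1-C\ell_0)\ge0$.
\end{proof}

\subsection{Comparison with the model}

The $\gamma$-invariant function $\rho$ attains its minimum $\ell=\ell(h)$ on $\A$ at some point $x_0$, which is interior by \eqref{bdry}. By \eqref{id3} and Lemma \ref{lem-L}, $\kappa^2+\tau^2\le1+O(\ell^\infty)$ at $x_0$.

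Let $(\kappa_0,\tau_0)$ be the point of the closed unit disk nearest to $(\kappa,\tau)(x_0)$. Let $\zeta$, $m$, $W$ and $b$ be the model quantities of Section \ref{sec-model} for $(\kappa_0,\tau_0)$. On $\A$ put
\[
V=\frac{\rho^2}{\ell^2},\qquad z=\frac{\kappa-h+i\tau}{1-h}.
\]
Let $\mathfrak c$ be the integral curve of $e_2$ through $x_0$. We parametrize it by $\sigma$, which is $\omega$ times the signed arclength from $x_0$.

\begin{lem}\label{lem-compare}
The curve $\mathfrak c$ joins the two boundary lines of $\A$, and $V=v(\sigma)(1+O(\rho^\infty))$ along it. On all of $\A$,
\begin{gather}
z=\zeta/V+O(\rho^\infty),\qquad \lambda=m/V+O(\rho^\infty),\label{cmp1}\\
V'^2=4(V-1)(V+m^2)+O(\rho^\infty)V^2,\qquad V''=4V+2a+O(\rho^\infty)V.\label{cmp2}
\end{gather}
Moreover $\ell\le\delta^2$.
\end{lem}

\begin{proof}
By \eqref{id2}, $\rho''\ge\rho/4$. So along $\mathfrak c$,
\begin{equation}\label{growth}
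\rho(\sigma_1)\le2e^{-|\sigma-\sigma_1|/2}\rho(\sigma)\qquad\text{for $\sigma_1$ between $0$ and $\sigma$.}
\end{equation}
Thus $\mathfrak c$ leaves $\A$ in both directions. On both boundary lines $e_1$ is nearly tangent and points in the direction of translation by $\gamma$. So $e_2$ points outward on one line and inward on the other, and $\mathfrak c$ joins the two.

By \eqref{id1} and \eqref{growth}, $q=q(x_0)+O(\rho^\infty)$ on $\mathfrak c$. We extend $\mathfrak c$ slightly beyond $\A$. For any $x\in\A$, the integral curve of $e_1$ through $x$ passes within $O(\rho^\infty)$ of $\gamma^2x$ after length $O(\rho)$. On the way it crosses a $\gamma$-translate of $\mathfrak c$. So $q=q(x_0)+O(\rho^\infty)$ on all of $\A$, which is \eqref{cmp1}.

The real part of \eqref{id3} reads
\[
\omega^2\rho'^2=\omega^2\rho^2-|q|^2/\rho^2-2h\Re q-\Re L^2+O(\rho^\infty).
\]
Subtracting its value at $x_0$ gives $\rho'^2=\rho^2-m^2\ell^4/\rho^2+a\ell^2+O(\rho^\infty)$. Together with \eqref{id2}, this gives \eqref{cmp2}.

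By \eqref{v-ode}, along $\mathfrak c$ the difference $V-v$ solves $u''=4u+O(\rho^\infty)/\ell^2$ with zero initial data. By variation of constants and \eqref{growth}, it is $O(\rho^\infty)/\ell^2=O(\rho^\infty)V$.

Finally, \eqref{bdry} and \eqref{cmp1} give $m\ell^2\le C\delta^{10}+o(1)$. So $\ell\le\delta^2$ if $m\ge(1-h_1)/2$. Otherwise $\kappa_0^2+\tau_0^2\le1-c$, and \eqref{id3} at $x_0$ gives $\ell\le C|L|=o(1)$.
\end{proof}

\subsection{Conservation of the modulus}

Let $G(x)\in\partial_\infty\HH$ be the endpoint of the geodesic ray from $x\in\A$ in the direction $-\vnu$. Visual projection from $x$ identifies the tangent plane of the sphere at $G(x)$ with $T_x\wt S_h$, and then $dG=1-A$. We orient the sphere accordingly, and write tangent vectors as complex numbers, with $e_1=1$ and $e_2=i$. Thus
\[
dG(e_1)=(1-h)(1-z),\qquad dG(e_2)=i(1-h)(1+z).
\]
The field $X$ extends to a holomorphic vector field on the sphere. On an invariant surface $G$ is equivariant, so Lemma \ref{lem-killing} gives
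\[
X(G(x))=\rho(1-h)(1-z)+O(\rho^\infty).
\]
Let $\alpha$ be the meromorphic $1$-form on the sphere with $\alpha(X)=1$.

Put $d(h)=\min_{\A(h)}|1-z|$, which is continuous in $h$. Suppose that $d(h)\ge c_0$, with $c_0$ as in Lemma \ref{lem-W}. Then $G(\A)$ avoids the poles of $\alpha$. So $\Im G^*\alpha=dU$ for a function $U$ on $\A$, and
\begin{equation}\label{dU}
e_1U=O(\rho^\infty),\qquad e_2U=\frac1\rho\Re\frac{1+z}{1-z}+O(\rho^\infty).
\end{equation}

The function $U$ is $\gamma$-invariant. Indeed, $U\circ\gamma-U$ is constant. For $x\in\partial\A$, a short path from $x$ to $\gamma x$ is mapped by $G$ into a small disk without poles. That disk also contains the flow line of $X$ from $G(x)$ to $\gamma G(x)$, and the integral of $\alpha$ over this flow line is the real number $1$.

Fix points $y_\pm$ on the two boundary lines of $\A(0)$, with $e_2$ pointing outward at $y_+$. Define
\[
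\mathcal M(h)=U(\pi_hy_+)-U(\pi_hy_-).
\]

\begin{lem}\label{lem-modulus}
If $d(h)\ge c_0$, then $\mathcal M(h)=W/(\omega\ell)+O(1/\delta)$. If $d\ge c_0$ on an interval $[h',h]$, then $\mathcal M(h)=\mathcal M(h')+O(1/\delta)$.
\end{lem}

\begin{proof}
Each boundary circle of $\A/\gamma$ has length $O(\delta)$, and $|dU|=O(1/\delta)$ on it. So $\mathcal M=\int_{\mathfrak c}dU+O(1)$. By \eqref{dU}, \eqref{growth} and Lemma \ref{lem-compare},
\[
\int_{\mathfrak c}dU=\frac1{\omega\ell}\int\Re\frac{v+\zeta}{v-\zeta}\,\frac{d\sigma}{\sqrt v}+O(1),
\]
where the integral is over the parameter interval of $\mathfrak c$. Outside this interval $\ell\sqrt v\ge c\delta$. So extending the integral to all of $\R$ changes the right side by $O(1/\delta)$. This proves the first claim.

Since $\alpha$ is closed, $\mathcal M(h)-\mathcal M(h')$ is the difference of the integrals of $\Im\alpha$ along the two paths traced by $G(\pi_hy_\pm)$ as $h$ varies. By Lemma \ref{lem-thick}, each path stays within distance $o(1)$ of the backward endpoint of the normal geodesic through $y_\pm$, in the visual metric from $y_\pm$. On a disk of definite radius about that endpoint we have $|X|\ge c\delta$. So $\alpha$ has a primitive there with gradient $O(1/\delta)$, and the second claim follows.
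\end{proof}

\begin{pro}\label{pro-b}
For every collar and every $h<\min\{h_*,h_1\}$ we have $b\ge c\,\ell/\delta$.
\end{pro}

\begin{proof}
Suppose first that $d(h)\le c_0$. By \eqref{cmp1}, $|1-\zeta/V|\le2c_0$ at some point. Since $\Re\zeta\le1$ and $V\ge1$, this forces $V\le(1-2c_0)^{-1}$ and $|\zeta-1|\le5c_0$. Lemma \ref{lem-W}(1) then gives $b\ge c\ge c\,\ell/\delta$.

Otherwise, let $[h',h]$ be the largest interval ending at $h$ on which $d\ge c_0$. Either $h'=0$, or $d(h')=c_0$ and hence $|\zeta(h')-1|\le5c_0$. In both cases $W(h')\ge c$ by Lemma \ref{lem-W}(2). Since $\ell(h')\le\delta^2$, Lemma \ref{lem-modulus} gives
\[
\frac{W(h)}{\omega\,\ell(h)}\ge\frac c{\delta^2}-\frac C\delta\ge\frac1\delta
\]
for small $\delta$. Now apply Lemma \ref{lem-W}(3).
\end{proof}

\section{Proofs of main results}\label{sec-proofs}

\subsection{Proofs of Theorems \ref{thm-main} and \ref{thm-foliation}}

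\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $h<\min\{h_*,h_1\}$. In each collar $b>0$ by Proposition \ref{pro-b}, so Lemma \ref{lem-Phi} provides a function $\Phi$. By \eqref{bdry} there is a universal $c_2>0$ with $\rho\ge3c_2\delta$ on $\partial\A$. Choose a cutoff function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,c_2]$ and to $0$ on $[2c_2,\infty)$. Define
\[
F=1+\chi(\rho/\delta)\big(\Phi(V)-1\big)\quad\text{in each collar},\qquad F=1\quad\text{elsewhere}.
\]
This is a smooth function on $S_h$, and $F\ge\frac12$. By Proposition \ref{pro-b},
\begin{equation}\label{bV}
\frac1{bV}=\frac{\ell^2}{b\rho^2}\le\frac{C\delta\ell}{\rho^2}.
\end{equation}
We estimate $\J F$ in three regions.

Where $\rho\le c_2\delta$ we have $F=\Phi(V)$. By \eqref{id1}, \eqref{id2} and \eqref{cmp2}, the quantities $\omega^{-2}|\nabla V|^2$ and $\omega^{-2}\Delta V$ agree with their model values up to $O(\rho^\infty)V^2$ and $O(\rho^\infty)V$. The chain rule, \eqref{cmp1}, \eqref{Phi-est} and \eqref{bV} then give
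\[
\omega^{-2}\J F=-2+O(\rho^\infty)\Big(1+\frac1{bV}\Big)=-2+O(\delta).
\]

In the rest of the collar, $1/(bV)\le C\ell/\delta\le C\delta$ by \eqref{bV}. So $F-1$ and $\Delta F$ are $O(\delta)$. Also $\lambda=O(\delta)$ by \eqref{cmp1}. Again $\omega^{-2}\J F=-2+O(\delta)$.

Outside the collars, $\omega^{-2}\J F=-2+2\lambda^2=-2+o(1)$.

We now fix $\delta$, and then $\eps$, so that all the estimates above hold and
\begin{equation}\label{super}
-3\le\omega^{-2}\J F\le-1\quad\text{on }S_h .
\end{equation}
In each collar $\ell\ge\Re L\ge\sys(M)$. So \eqref{Phi-est} and Proposition \ref{pro-b} give $F\le C(1+1/\sys(M))$.

Pairing \eqref{super} with the first eigenfunction shows that the first eigenvalue of $-\J$ is at least $\omega^2/\max F$. This is bounded away from zero, independently of $h$. Proposition \ref{pro-cont} gives $h_*=1$. Finally, the maximum principle for $\J$ and \eqref{super} give
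\begin{equation}\label{lapse-F}
\tfrac23F\le\omega^2f_h\le2F,
\end{equation}
which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-foliation}]
Apply Theorem \ref{thm-main} with both choices of normal. The two families fit together smoothly at $h=0$, and give a local diffeomorphism $\Sigma\times(-1,1)\to M$. By \eqref{lapse-low} the pulled-back metric $f_h^2dh^2+g_h$ is complete, so this map is a covering. It induces an isomorphism of fundamental groups, so it is a diffeomorphism.

Now regard $h$ as a function on $M$. Let $S$ be a closed embedded surface isotopic to $\Sigma$, with constant mean curvature $H$ for the normal pointing toward the end $h\to1$. Comparing $S$ with the leaves at the maximum and at the minimum of $h|_S$ gives $2\max_Sh\le H\le2\min_Sh$. So $S$ is a leaf.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor-pants}]
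Let $M_n$ be almost Fuchsian manifolds with pants decompositions whose lengths in $M_n$ tend to zero uniformly. We show that for each $\eps>0$ condition \eqref{hyp} holds for large $n$. Realize the pants curves as geodesics on $\Sigma_n$. Each pair of pants has total curvature $-2\pi$, and so has area at most $2\pi$.

\emph{Step 1.} Let $\gamma$ be a closed geodesic of $\Sigma$, and let $\ell_M(\gamma)$ be the length of its geodesic representative in $M$. We claim that
\begin{equation}\label{len}
\ell_M(\gamma)\ge\int_\gamma(1-\lambda)\,ds .
\end{equation}
Let $\beta$ be a Busemann function centered at the repelling fixed point of $\gamma$. Let $\theta$ be the angle between $\nabla\beta$ and the lifted curve. Then $\theta$ is periodic, and $\ell_M(\gamma)=\int_\gamma\cos\theta\,ds$.

The curve has curvature at most $\lambda$ in $\HH$, and $\Hess\beta=\langle\cdot,\cdot\rangle-d\beta^2$. So $d\theta/ds\le\lambda-\sin\theta$ almost everywhere. As $\lambda<1$, the periodic function $\theta$ never equals $\pi/2$. As $\int_\gamma\cos\theta>0$, it follows that $\theta<\pi/2$. Integrating the inequality gives $\int_\gamma\sin\theta\le\int_\gamma\lambda$, and $\cos\theta\ge1-\sin\theta$ now gives \eqref{len}.

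\emph{Step 2.} We claim that the lengths of the pants curves on $\Sigma_n$ tend to zero uniformly. Otherwise, along a subsequence, some pants curve $\gamma_n$ has length bounded below. By the collar lemma it passes through a point $y_n$ at which the injectivity radius is bounded below. Pass to a smooth pointed limit $\Sigma_\infty$ of $(\Sigma_n,y_n)$.

By \eqref{len}, $\wt\Sigma_\infty$ contains a complete geodesic on which $\lambda=1$. Since $\lambda\le1$, also $\nabla\lambda=0$ on it. In a coordinate in which the Hopf differential has constant coefficient, this geodesic is therefore a straight line. The function $u=-\frac12\log\lambda$ solves the Gauss equation $\Delta u=2\cosh2u$, with zero Cauchy data on the line. By the Cauchy--Kovalevskaya theorem and analyticity, $\wt\Sigma_\infty$ is the model collar with $m=1$.

The deck group preserves the line $\{\lambda=1\}$, acts freely and preserves orientation. So it consists of translations along this line. Hence $\Sigma_\infty$ contains a compact connected domain of area greater than $2\pi$ on which $\lambda<1$.

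Pants curves which come within bounded distance of $y_n$ have length bounded below. By \eqref{len}, they converge into $\{\lambda=1\}$. So for large $n$ our domain embeds, almost isometrically, in a single pair of pants. This contradicts the area bound.

\emph{Step 3.} Let $y_n\in\Sigma_n$ have injectivity radius at least $\eps$, and pass to a pointed limit $\Sigma_\infty$. By Step 2, the pants curves leave every bounded neighborhood of $y_n$. So $\Sigma_\infty$ is planar, complete and negatively curved, with finite area and total curvature at least $-2\pi$. It is therefore conformally a sphere with three punctures.

Its Hopf differential is integrable, since $\lambda\le1$. So it has at most simple poles at the three punctures, and hence it vanishes. Thus $\lambda(y_n)\to0$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-small}]
Suppose that \eqref{hyp} fails at a point $y$. It is enough to bound the three quantities from below in terms of $\eps$. For the supremum this is clear. For the integral it follows from the bound on $\nabla A$, because the disk of radius $\eps$ about $y$ is embedded.

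The convex core contains $\Sigma$. By compactness, the convex hull of the disk of radius $\eps/10$ about a lift of $y$ has volume bounded below, since no limit of such disks is totally geodesic. This hull lies in the ball of radius $\eps/10$ in $\HH$. The normal projection of that ball to $\wt\Sigma$ lies in the disk of radius $\eps$, so the ball embeds in $M$ by (A1).
\end{proof}

\subsection{Proof of Theorem \ref{thm-critical}}

\begin{proof}
Take closed hyperbolic surfaces of the given genus with pants decompositions whose lengths tend to zero. By (A4), they are conformal to the minimal surfaces of almost Fuchsian manifolds $M_n$ with $\max\lambda\to1$. By the proof of Corollary \ref{cor-pants}, $M_n$ satisfies \eqref{hyp} with a constant $\eps_n\to0$. We apply Section \ref{sec-collar} with $\eps=\eps_n$.

The maximum of $\lambda$ on $\Sigma_n$ is attained in a collar, in which $\ell(0)\to0$. By \eqref{cmp1}, $m\to1$ in this collar. The ratio $\rho/D$ tends to $1$ where $D\to0$, so $V\to1$ and $\lambda\to1$ on the core geodesic. Multiply the quadratic differential by a constant of modulus one, so that at some point the core geodesic is tangent to the direction of negative principal curvature. By (A4), this changes neither the metric nor $\lambda$.

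For this collar consider the continuous function
\[
P_n(h)=\min_{\A(h)}\big(|\kappa+1|+|\tau|\big).
\]
We have arranged that $P_n(0)\to0$. By \eqref{cmp1}, $(\kappa_0,\tau_0)\to(-1,0)$ at $h=0$. So \eqref{id3} gives $L^2/\ell(0)^2\to0$.

Fix $\bar h<h_0$. For $(\kappa_0,\tau_0)=(-1,0)$ we have $m^2=(1+h)/(1-h)$, and the elliptic modulus in \eqref{b-ell} is given by $k^2=(1+h)/2$. By Lemma \ref{lem-W}(4), $W>0$ at this point for $0\le h\le\bar h$. So $W$ has a positive lower bound, depending on $\bar h$, for $(\kappa_0,\tau_0)$ near $(-1,0)$.

Let $\eta>0$ be small depending on $\bar h$, and suppose that $P_n\le\eta$ on $[0,h]$ for some $h\le\bar h$. By \eqref{cmp1}, $\Re\zeta<0$ and $d\ge c_0$ on this interval. Lemma \ref{lem-modulus} gives
\[
\frac{W(h)}{\omega\,\ell(h)}=\frac{W(0)}{\ell(0)}+O(1/\delta).
\]
Since $W(0)\ge c$ and $W(h)\le C$, we get $\ell(h)\le C\ell(0)\to0$. Then \eqref{cmp1} places $(\kappa_0,\tau_0)$ within $C\eta$ of $(-1,0)$ for large $n$. So $W(h)$ is bounded below, and the same identity shows that $\ell(h)/\ell(0)$ is bounded below.

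Hence $L^2/\ell(h)^2\to0$. By \eqref{id3}, $(1-i\tau)^2-\kappa^2\to0$ at $x_0$, which forces $(\kappa,\tau)(x_0)\to(-1,0)$. So $P_n(h)\to0$, uniformly over such $h$. By continuity, $P_n\le\eta$ on all of $[0,\bar h]$ for large $n$, and these conclusions hold there. This proves (1).

By \eqref{lapse-F} and Lemma \ref{lem-Phi}, $f_h(x_0)\ge c/b$. By \eqref{b-ell}, $b$ converges to a positive number which is at most $C(h_0-h)$. This proves (2).
\end{proof}

\end{document}
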